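\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\newtheorem*{claim*}{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of Claim]}{\end{proof}}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\gen}[1]{\Gamma^{(g)}_{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fraisse}{Fra\"\i ss\'e}

\title{A short proof of the classification of homogeneous\\ 3-dimensional permutation structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

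\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Braunfeld's classification of the homogeneous structures with three linear orders. The argument for the primitive case works for any number of orders. It therefore also gives an elementary proof of Simon's theorem that a primitive homogeneous finite-dimensional permutation structure is generic once repeated and reversed orders are discarded.
\end{abstract}

\section{Introduction}

An \emph{$n$-dimensional permutation structure} is a set with $n$ linear orders $<_1,\dots,<_n$. Cameron \cite{Cameron} determined the homogeneous ones for $n=2$ and asked what happens for larger $n$. Braunfeld constructed many examples in \cite{Lattice} and settled the case $n=3$ in \cite{3dim}. Our purpose is to give a short proof of the latter result.

Two routes to it are known. In \cite{3dim}, the primitive case is reduced to a statement about 3-types, which is checked by a case analysis of amalgamation diagrams running through eleven tables. The imprimitive case then needs a study of convex closures and of the Dedekind cuts that one equivalence class defines in another. The second route is model-theoretic. Simon \cite{Simon} proved the Primitivity Conjecture of \cite{Lattice}, which is the primitive case for all $n$, from a theory of how definable linear orders interact in $\omega$-categorical structures. Braunfeld and Simon \cite{BS} built on that theory to describe all homogeneous finite-dimensional permutation structures, although extracting the list for a fixed $n$ remains a separate step. The proof below uses none of these results, nor Cameron's. We quote only \fraisse's theorem.

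Let $\gen{n}$ be the \emph{generic} $n$-dimensional permutation structure, that is, the \fraisse\ limit of all the finite ones. So $\gen0$ is a pure set and $\gen1$ is $(\Q,<)$. A structure is \emph{primitive} if it has no non-trivial $\emptyset$-definable equivalence relation. A \emph{congruence} is a $\emptyset$-definable equivalence relation whose classes are convex in every order.

\begin{definition}
The \emph{composition} $X[Y]$ has universe $X\times Y$. It carries the equivalence relation of equality in the first coordinate, the relations of $X$ on the set of classes, and the relations of $Y$ within each class. For $j\in\{0,1\}$, we write $\Gamma^*_j$ for the expansion of $\gen1[\gen{j}]$ by a generic linear order (see \S2).
\end{definition}

\begin{theorem}[The Catalog, \cite{3dim}]\label{thm:catalog}
Up to quantifier-free interdefinability, there are exactly 16 homogeneous 3-dimensional permutation structures with more than one point.
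\begin{enumerate}
\item Five have no non-trivial congruence:
\begin{enumerate}
\item the primitive structures $\gen1$, $\gen2$, $\gen3$;
\item the imprimitive structures $\Gamma^*_0$, $\Gamma^*_1$.
\end{enumerate}
\item Eleven have a non-trivial congruence:
\begin{enumerate}
\item the nine compositions $\gen{i_1}[\gen{i_2}[\cdots[\gen{i_m}]\cdots]]$ with $m\ge2$, each $i_k\in\{1,2\}$, and $\sum_k 2^{i_k}\le 8$;
\item the compositions $\Gamma^*_0[\gen1]$ and $\gen1[\Gamma^*_0]$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The proof has two new ingredients, both valid for any number of orders. The first is that each 2-type, viewed as a partial order, is directed on each of its connected components. We prove this by considering the cube of a single automorphism. The second is to give points coordinates in $\Q^n$, by comparing them with a chain that increases in every order. The coordinate vectors that can be approximated turn out to be closed under addition, and this yields a criterion for genericity (Proposition \ref{prop:generic}).

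The criterion gives Simon's theorem with no division into cases. It also restricts imprimitive structures, and when there are three orders and no non-trivial congruence it identifies the largest non-trivial equivalence relation outright. Our treatment of the imprimitive case keeps the outline of \cite{3dim}: we factor out congruences, and otherwise show that classes are dense in the order for which they are not convex.

\section{2-Types and Equivalence Relations}

Throughout, $\Gamma$ is a countable $n$-dimensional permutation structure with more than one point. We assume it is \emph{homogeneous}, so every isomorphism between finite substructures extends to an automorphism. ``Definable'' means $\emptyset$-definable, and the trivial equivalence relations are equality and the universal relation.

We use \fraisse's theorem \cite{Fraisse} in the following form. In a finite relational language, two countable homogeneous structures with the same finite substructures are isomorphic. Every hereditary class of finite structures with joint embedding and amalgamation is the class of finite substructures of such a structure, called its \fraisse\ limit.

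For example, $\Gamma^*_j$ is by definition the limit of the class $\KK_j$ of finite sets carrying a linear order $<_1$, an equivalence relation $F$, a linear order $\prec$ on the set of $F$-classes, and, if $j=1$, a linear order $\sqsubset$ on each $F$-class. These orders can be amalgamated separately, without identifying points.

For distinct $a,b\in\Gamma$, let $\tp(a,b)\in\{\pm1\}^n$ be the vector whose $i$th coordinate is $1$ iff $a<_ib$. By a \emph{type} we always mean a vector that occurs in this way. The types come in \emph{opposite pairs} $\pm p$. If $\tp(a,b)=p$, we call $b$ a \emph{$p$-successor} of $a$, and $a$ a \emph{$p$-predecessor} of $b$. A \emph{$p$-chain} is a sequence in which each term is a $p$-successor of the one before. The following facts will be used freely.

\begin{enumerate}
\item[(F1)] Each type $p$ is a transitive relation, since the orders are. Hence any two finite $p$-chains of the same length are isomorphic.
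\item[(F2)] Every point has a $p$-successor and a $p$-predecessor, since all points lie in one orbit. If $\tp(a,c)=p$, there is a $p$-chain $a,b,c$, since the ends of any three-term $p$-chain can be moved to $(a,c)$.
\item[(F3)] An equivalence relation is definable iff it is invariant under automorphisms, iff it is the union of equality and some types. It is then quantifier-free definable.
\item[(F4)] The classes of a definable equivalence relation are isomorphic to one another. They are homogeneous, since an automorphism that keeps one point of a class inside that class preserves the class.
\end{enumerate}

\begin{definition}
A type is \emph{connected} if the only definable equivalence relation containing it is the universal one.
\end{definition}

Thus $p$ is connected iff $-p$ is, and $\Gamma$ is primitive iff every type is connected. The generic structure is primitive, because in it any two points have a common $p$-successor for every $p$.

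\section{The Primitive Case}

The number of orders is arbitrary in this section.

\begin{theorem}[Simon \cite{Simon}]\label{thm:prim}
If $\Gamma$ is primitive, then keeping one order from each set of orders that agree up to reversal leaves a generic structure.
\end{theorem}

This rests on the next two statements, both of which are used again in \S4.

\begin{lemma}\label{lem:directed}
If $p$ is connected, then every finite subset of $\Gamma$ has a common $p$-successor.
\end{lemma}

\begin{proposition}\label{prop:generic}
Suppose $\Gamma$ has a connected type. Then either $\Gamma$ is generic, or there are $i\ne j$ and $\sigma\in\{\pm1\}$ such that $p_i=\sigma p_j$ for every connected type $p$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:prim}]
Discarding the redundant orders affects neither homogeneity nor primitivity. Every type is connected and no two remaining orders agree up to reversal, so the first alternative of Proposition \ref{prop:generic} holds.
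\end{proof}

\subsection{Common Successors}

\begin{proof}[Proof of Lemma \ref{lem:directed}]
After reversing some orders, we may assume $p=(1,\dots,1)$. We say ``successor'' for ``$p$-successor'', so the successors of a point are the points above it in every order.

\begin{claim*}
If $b$ and $c$ are successors of $a$, then for each $i$ some successor of $b$ is $<_i$-above $c$.
\end{claim*}

\begin{claimproof}
Suppose that every successor of $b$ is $\le_i c$. Choose successors $b'$ of $b$ and $c'$ of $c$. Both are successors of $a$, and $b'\le_i c<_ic'$. Let $q=\tp(b',c')$.

An automorphism taking $(c,c')$ to $(a,b')$ takes $b'$ to a point $w$ such that
\[ \tp(w,b')=q \quad\text{and}\quad w\le_i a. \]
An automorphism taking $(b,b')$ to $(a,c')$ takes $c'$ to a point $z$ such that
\[ \tp(c',z)=q \quad\text{and}\quad z \text{ is $<_i$-above every successor of } a. \]
So $w,b',c',z$ is a $q$-chain, and some automorphism $g$ takes $(w,b',c')$ to $(b',c',z)$.

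The points $a$ and $ga$ have the common successor $c'=gb'$. The points $a$ and $g^3a$ have no common successor, because $g^3a\ge_i g^3w=z$. In particular $ga\neq a$. But $a,ga,g^2a,g^3a$ is a $\tp(a,ga)$-chain, so $\tp(a,g^3a)=\tp(a,ga)$. This contradicts homogeneity.
\end{claimproof}

It follows that any two successors $b,c$ of a point $a$ have a common successor. Indeed, put $b_0=b$, and for $i=1,\dots,n$ use the claim to choose a successor $b_i$ of $b_{i-1}$ with $c<_ib_i$. This is possible because $b_{i-1}$ is still a successor of $a$. Then $b_n$ is above $b$ and $c$ in every order.

Write $x\sim y$ if $x$ and $y$ have a common successor. This relation is reflexive, symmetric and definable, and it contains $p$. It is also transitive: if $u$ witnesses $x\sim y$ and $v$ witnesses $y\sim z$, then $u$ and $v$ are successors of $y$, and a common successor of $u$ and $v$ witnesses $x\sim z$. Since $p$ is connected, $\sim$ is universal. The lemma follows by induction on the size of the finite set.
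\end{proof}

\subsection{Rulers}

We now locate points by their positions along a chain of one type. The majority diagrams of \cite{Lattice,3dim} use a three-point chain in a similar way, to force the type of a pair. Here the points so located will form a new chain, with which we can measure again.

\begin{proof}[Proof of Proposition \ref{prop:generic}]
Assume the second alternative fails. After reversing some orders, we may also assume that $\one=(1,\dots,1)$ is a connected type.

A \emph{ruler} is a family $(r_s)_{s\in\Q}$ of points that is strictly increasing in every order. We can build one a point at a time, by (F2). By homogeneity, every finite family $(x_s)_{s\in S}$ with $S\subset\Q$ that is strictly increasing in every order extends to a ruler.

Fix a ruler $(r_s)$. For $t\in\Q^n$ and rational $\eps>0$, say that a point $x$ is \emph{$\eps$-close} to $t$ if
\[ r_{t_i-\eps}<_i x<_i r_{t_i+\eps}\qquad\text{for all } i. \]
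This condition involves finitely many points of the ruler, so by homogeneity the existence of such an $x$ does not depend on the ruler chosen. Note also that
\begin{equation}\label{eq:compare}
\text{if $x$ is $\eps$-close to $t$, $y$ is $\eps$-close to $u$, and $t_i+2\eps\le u_i$, then $x<_iy$.}
\end{equation}
Let $V$ be the set of $t\in\Q^n$ such that, for every $\eps$, some point is $\eps$-close to $t$.

\begin{claim}\label{cl:types}
Every connected type $p$ belongs to $V$.
\end{claim}
\begin{claimproof}
By Lemma \ref{lem:directed}, $r_{-1}$ and $r_1$ have a common $p$-successor $x$. So $x>_ir_1$ if $p_i=1$, and $x<_ir_{-1}$ if $p_i=-1$. The same lemma, applied to $-\one$ and $\one$, gives points $y$ below and $z$ above $x,r_{-1},r_1$ in every order. Given $\eps$, take a ruler on which $y,r_{-1},r_1,z$ have the indices $-1-\eps,\,-1,\,1,\,1+\eps$. On this ruler, $x$ is $\eps$-close to $p$.
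\end{claimproof}

\begin{claim}\label{cl:pattern}
Let $t\in V$ and $u\in\Q^n$, with $t_i<t_j\Leftrightarrow u_i<u_j$ for all $i,j$. Then $u\in V$.
\end{claim}
\begin{claimproof}
For small $\eps$, the map $t_i\pm\eps\mapsto u_i\pm\eps$ is well defined and strictly increasing. So some automorphism takes each $r_{t_i\pm\eps}$ to $r_{u_i\pm\eps}$. It takes a point $\eps$-close to $t$ to a point $\eps$-close to $u$.
\end{claimproof}

\begin{claim}\label{cl:sum}
If $t,u\in V$, then $t+u\in V$.
\end{claim}
\begin{claimproof}
Given $\eps$, let $S=\{u_i\pm\eps: 1\le i\le n\}$. Take a positive rational $\delta\le\eps$ such that distinct elements of $S$ differ by at least $2\delta$. For each $s\in S$, Claim \ref{cl:pattern} gives a point $x_s$ that is $\delta$-close to $t+s\one$. By \eqref{eq:compare}, the family $(x_s)_{s\in S}$ increases in every order, so it extends to a second ruler. Let $y$ be $\eps$-close to $u$ on the second ruler. Then for every $i$,
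\[ r_{t_i+u_i-\eps-\delta}\;<_i\;x_{u_i-\eps}\;<_i\;y\;<_i\;x_{u_i+\eps}\;<_i\;r_{t_i+u_i+\eps+\delta}. \]
So $y$ is $2\eps$-close to $t+u$ on the first ruler.
\end{claimproof}

List the connected types as $p^{(1)},\dots,p^{(\ell)}$, and let $t=\sum_k2^kp^{(k)}$. Then $t\in V$ by Claims \ref{cl:types} and \ref{cl:sum}. For $i\ne j$, our assumption gives some $k$ with $p^{(k)}_i\ne p^{(k)}_j$, and the largest such $k$ contributes more to $t_i-t_j$ than all the others together. So the coordinates of $t$ are distinct integers.

Let $A$ be any $n$-dimensional permutation structure on $m$ points. For $a\in A$, let $\rho(a)\in\{0,\dots,m-1\}^n$ list the ranks of $a$ in the $n$ orders. By Claim \ref{cl:pattern}, the vector $t+\rho(a)/m$ is in $V$, so some point $x_a$ is $\frac1{2m}$-close to it. By \eqref{eq:compare}, the map $a\mapsto x_a$ embeds $A$ in $\Gamma$. Hence $\Gamma$ is generic.
\end{proof}

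\section{The Imprimitive Case}

From now on $n=3$, so there are at most four opposite pairs of types. Structures with a non-trivial congruence will be decomposed in \S4.3. The remaining imprimitive structures are covered by the following statement, proved in \S4.2.

\begin{proposition}\label{prop:star}
If $\Gamma$ is imprimitive and has no non-trivial congruence, then it is quantifier-free interdefinable with $\Gamma^*_0$ or $\Gamma^*_1$.
\end{proposition}

\subsection{The Equivalence Relations}

\begin{lemma}\label{lem:chain}
The definable equivalence relations are linearly ordered by inclusion.
\end{lemma}
\begin{proof}
Suppose the type $p$ lies in $E$ but not $E'$, and the type $q$ lies in $E'$ but not $E$. Then $q\ne\pm p$. Replacing $q$ by $-q$ if necessary, we may assume $p$ and $q$ differ in exactly one coordinate. Take $a,b,c$ with $\tp(a,b)=p$ and $\tp(b,c)=q$. By transitivity in the other two orders, $\tp(a,c)$ is $p$ or $q$. In the first case $a,b,c$ lie in one $E$-class, so $q\subseteq E$. In the second they lie in one $E'$-class, so $p\subseteq E'$. Both are contradictions.
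\end{proof}

We write $a/E$ for the $E$-class of $a$. A point $b$ \emph{splits} a class if it lies outside the class and $a<_ib<_ia'$ for some $i$ and some $a,a'$ in the class. The next observation is a variant of one in \cite[\S4.1]{3dim}.

\begin{lemma}\label{lem:split}
Let $E$ be a definable equivalence relation. If $a<_ib<_ia'$, with $a'\in a/E$ and $b\notin a/E$, then $\tp(a,a')$, $\tp(a,b)$ and $\tp(b,a')$ belong to three different opposite pairs.
\end{lemma}
\begin{proof}
Only the first of these types lies in $E$. The other two are not opposite, as they agree in coordinate $i$. If they were equal, they would equal the first by transitivity.
\end{proof}

For the rest of \S4.1 and in \S4.2, we assume that $\Gamma$ is imprimitive and has no non-trivial congruence. By Lemma \ref{lem:chain}, it has a largest non-trivial definable equivalence relation $F$. The connected types are then exactly the types outside $F$.

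\begin{lemma}\label{lem:F}
After permuting and reversing the orders, the following hold.
\begin{enumerate}
\item[(1)] The orders $<_2$ and $<_3$ agree between distinct $F$-classes and are opposite within each $F$-class. The $F$-classes are convex in both orders.
\item[(2)] $F$ is the only non-trivial definable equivalence relation, and each $F$-class is $<_1$-unbounded in $\Gamma$ in both directions.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $F$ is not a congruence, some $F$-class is split. By Lemma \ref{lem:split}, at least four types are connected. As $\Gamma$ is imprimitive, it is not generic, so by Proposition \ref{prop:generic} we may arrange that $p_2=p_3$ for every connected $p$. Only four vectors in $\{\pm1\}^3$ satisfy this equation. Hence all four are connected types, and the types in $F$ satisfy $p_2=-p_3$.

If $a<_2b<_2a'$ with $a'\in a/F$ and $b\notin a/F$, then also $a<_3b<_3a'$. So $<_2$ and $<_3$ agree on $(a,a')$, which is impossible. Convexity in $<_3$ follows in the same way.

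(2) Let $E\subseteq F$ be a non-trivial definable equivalence relation. Since $F$ contains at most two opposite pairs, Lemma \ref{lem:split} shows that
\begin{equation}\label{eq:nosplit}
\text{no $E$-class is split by a point of the $F$-class containing it.}
\end{equation}
Yet $E$ is not a congruence, so there are $a<_ib<_ia'$ with $a'\in a/E$ and $b\notin a/E$. By \eqref{eq:nosplit}, $b\notin a/F$. So $i=1$ by (1), and $p=\tp(a,b)$ is connected.

Given any points $x,y$, Lemma \ref{lem:directed} provides a common $p$-successor $z$. An automorphism taking $(a,b)$ to $(x,z)$ takes $a'$ to a point $x'\in x/E$ with $y<_1z<_1x'$. The same argument with $a$ and $a'$ exchanged gives a point of $x/E$ that is $<_1$-below $y$. Thus each $E$-class is $<_1$-unbounded in both directions, and so is split by every point outside it. By \eqref{eq:nosplit}, $E=F$.
\end{proof}

\subsection{Density}

\begin{lemma}\label{lem:dense}
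If $x<_1y$, then every $F$-class $C$ has a point strictly $<_1$-between $x$ and $y$.
\end{lemma}
\begin{proof}
Call two points equivalent if the closed $<_1$-interval between them lies in one $F$-class. This is a definable equivalence relation. It is strictly finer than $F$, as $F$-classes are not $<_1$-convex, so it is equality by Lemma \ref{lem:F}(2). Hence the closed interval from $x$ to $y$ contains a pair whose type is outside $F$. Interpolating by (F2), we find points of three different $F$-classes in the interval. So there are $a,b$ with $x\le_1a<_1b\le_1y$ such that $a/F$, $b/F$ and $C$ are distinct.

Fix $c\in C$. By unboundedness, choose $a'\in a/F$ and $b'\in b/F$ with $a'<_1c<_1b'$, and choose $c_0\in C$ that is $<_1$-below $a$ and $a'$. The triples $(c_0,a',b')$ and $(c_0,a,b)$ both increase in $<_1$, and they are ordered alike in $<_2$ and $<_3$ by convexity. An automorphism taking the first to the second preserves $C$, and takes $c$ to a point $<_1$-between $a$ and $b$.
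\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:star}]
Each $F$-class $C$ is homogeneous. It is also primitive: by (F3) and (F4), the types making up a non-trivial definable equivalence relation on $C$ would define one on $\Gamma$ strictly finer than $F$. On $C$, the order $<_3$ is the reverse of $<_2$. So by Theorem \ref{thm:prim}, after exchanging $<_2$ and $<_3$ if necessary, either $<_1$ and $<_2$ agree on every class, or $(C,<_1,<_2)$ is generic for every class $C$. Put $j=0$ in the first case and $j=1$ in the second.

Let $\prec$ be the order that $<_2$ induces on $\Gamma/F$, and let $\sqsubset$ be the restriction of $<_2$ to the classes. When $j=0$, the relation $\sqsubset$ is also the restriction of $<_1$, and we omit it from the language. The orders $<_2$ and $<_3$ are recovered as follows:
\begin{equation}\label{eq:orders}
\text{both follow $\prec$ between classes; within a class, $<_2$ is $\sqsubset$ and $<_3$ is its reverse.}
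\end{equation}
So $\Gamma$ is quantifier-free interdefinable with a homogeneous structure whose finite substructures lie in $\KK_j$. It remains to embed an arbitrary $A\in\KK_j$ in this structure.

List $A$ as $a_1<_1\dots<_1a_m$, and choose $z_0<_1\dots<_1z_m$ in $\Gamma$. An infinite chain of a connected type meets infinitely many $F$-classes, so we can assign distinct $F$-classes to the classes of $A$, preserving $\prec$. Let $C_k$ be the class assigned to the class of $a_k$. If $j=0$, we use Lemma \ref{lem:dense} to send $a_k$ to any point of $C_k$ strictly $<_1$-between $z_{k-1}$ and $z_k$.

If $j=1$, first choose a non-empty open $<_2$-interval $J_k$ of $C_k$ for each $k$, so that the intervals in any one class are disjoint and arranged according to $\sqsubset$. By Lemma \ref{lem:dense}, $C_k$ has two points strictly $<_1$-between $z_{k-1}$ and $z_k$. Since $C_k$ is generic, some point of $J_k$ lies $<_1$-between these two, and we send $a_k$ there. In both cases we obtain an embedding.
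\end{proof}

\subsection{The Catalog}

\begin{proof}[Proof of Theorem \ref{thm:catalog}]
Let $\Gamma$ be any homogeneous 3-dimensional permutation structure with more than one point. If it has no non-trivial congruence, then by Theorem \ref{thm:prim} and Proposition \ref{prop:star} it is quantifier-free interdefinable with one of the following.
\[
\begin{array}{c|ccccc}
\text{structure} & \gen1 & \gen2 & \gen3 & \Gamma^*_0 & \Gamma^*_1\\ \hline
\text{number of types} & 2 & 4 & 8 & 6 & 8
\end{array}
\]

Suppose instead that $E$ is a non-trivial congruence, and let $C$ be an $E$-class. The three orders pass to $\Gamma/E$. This quotient is homogeneous, because an isomorphism between finite sets of classes lifts to an isomorphism between any sets of representatives. By (F3) and (F4), $C$ is homogeneous and $\Gamma$ is quantifier-free interdefinable with $(\Gamma/E)[C]$. Each type of $\Gamma$ occurs in exactly one of the two factors.

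By induction on the number of types, $\Gamma$ is therefore quantifier-free interdefinable with an iterated composition of structures from the table, whose numbers of types add up to at most 8. With at least two factors, the possible sequences of numbers are the rearrangements of
\[ (2,2),\quad (2,2,2),\quad (2,2,2,2),\quad (2,4),\quad (2,2,4),\quad (4,4),\quad (2,6). \]
The first six give the nine structures in (2a), and the last gives the two in (2b).

Conversely, each structure in the table can be presented by three orders. For $\gen1$ and $\gen2$ we repeat an order. For $\Gamma^*_j$ we use \eqref{eq:orders}, and recover $F$ from the pairs on which $<_2$ and $<_3$ disagree. Now take a composition from (2). It is homogeneous, since a finite partial isomorphism of a composition can be extended first on the quotient and then on each class. The four opposite pairs are the long diagonals of the cube $\{\pm1\}^3$, and permuting and reversing coordinates induces every permutation of them. So we may present the factors with pairwise disjoint sets of types. Order their product lexicographically in each of the three orders. The type of a pair then determines the first coordinate in which its points differ, so the product is quantifier-free interdefinable with the composition.

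Finally, the 16 structures are distinct. A definable equivalence relation is a congruence iff the orbit of each inequivalent pair depends only on the two classes, so interdefinable structures have the same congruences. By Lemma \ref{lem:chain}, a congruence other than those displayed by the composition would induce a non-trivial congruence on a factor, and there is none. Hence the sequence of factors is determined. The five possible factors are distinguished by primitivity and their numbers of types.
\end{proof}

\begin{remark}
The restriction to three orders is used only in \S4, but it is essential there. Lemma \ref{lem:chain} already fails for four orders, as the full product $\Q^2$ of \cite[\S2]{3dim} shows. For the imprimitive structures with more orders, see \cite{BS}.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Lattice}
S.~Braunfeld.
The lattice of definable equivalence relations in homogeneous $n$-dimensional permutation structures.
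\emph{Electron. J. Combin.} 23(4) (2016), \#P4.44.

\bibitem{3dim}
S.~Braunfeld.
Homogeneous 3-dimensional permutation structures.
\emph{Electron. J. Combin.} 25(2) (2018), \#P2.52. arXiv:1710.05138.

\bibitem{BS}
S.~Braunfeld and P.~Simon.
The classification of homogeneous finite-dimensional permutation structures.
\emph{Electron. J. Combin.} 27(1) (2020), \#P1.38. arXiv:1807.07110.

\bibitem{Cameron}
P.~J.~Cameron.
Homogeneous permutations.
\emph{Electron. J. Combin.} 9(2) (2002), \#R2.

\bibitem{Fraisse}
R.~\fraisse.
Sur l'extension aux relations de quelques propri\'et\'es des ordres.
\emph{Ann. Sci. \'Ecole Norm. Sup.} 71 (1954), 363--388.

\bibitem{Simon}
P.~Simon.
NIP $\omega$-categorical structures: the rank 1 case.
\emph{Proc. London Math. Soc.} 125 (2022). arXiv:1807.07102.

\end{thebibliography}

\end{document}
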